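\documentclass[onecolumn,11pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\abs}[1]{\left| #1 \right|}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Non-Vanishing Determinant Property and the DMT of Delay-Tolerant Lattice Codes}
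\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study full-rate space-time lattice codes of minimum length whose rows are sent by $n$ relays with different delays. Division algebras give such codes with the non-vanishing determinant (NVD) property when the relays are synchronous. There are also codes that keep full diversity under every delay profile. We decide whether a code can keep the NVD property itself under every delay profile: this is possible if and only if $n\leq 2$.

For $n\geq 3$, every full-rate NVD lattice, whatever its origin, loses the property as soon as one relay is late by one symbol. More generally, we determine which profiles preserve it among those in which a majority of the relays are synchronous with each other. The proof uses Ratner's theorem on unipotent flows. We then show that the loss does not affect the diversity-multiplexing gain trade-off (DMT) of a single antenna destination. For every $n$, almost every linear precoding of a full-rate division algebra code achieves diversity at least $n(1-r)$ under all delay profiles at once.
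\end{abstract}

\section{Introduction}

The minimum determinant of a space-time code governs its coding gain over the Rayleigh fading channel \cite{TSC}. A lattice code has the non-vanishing determinant (NVD) property if this minimum stays away from zero as the constellation grows. The Golden code \cite{BRV} and the perfect codes \cite{ORBV} obtain the property from the reduced norm of a division algebra. Elia \emph{et al.} \cite{EKPKL} constructed such codes for any number of antennas and proved that they attain the optimal DMT of Zheng and Tse \cite{ZT}.

In a cooperative network the rows of a codeword are sent by different relays \cite{LW} and need not reach the destination at the same time. The receiver then sees a matrix whose rows have been shifted against each other, and an invertible codeword may become rank deficient. Li and Xia \cite{LX} designed trellis codes that withstand such shifts. Damen and Hammons \cite{DH} called a code \emph{delay tolerant} if it has full diversity under all delay profiles, and constructed block codes of this kind. Torbatian and Damen \cite{TD} obtained delay-tolerant codes of full rate and minimum length.

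Later and parallel work aimed to combine delay tolerance with the qualities of division algebra codes. Elia, Kittipiyakul and Javidi \cite{EKJ} modified DMT-optimal codes so that they remain optimal in the synchronous case and almost surely have full diversity in the asynchronous one. Sarkiss, Rekaya-Ben Othman, Damen and Belfiore \cite{SRDB} built codes from the algebras of the perfect codes. These have the NVD property in the synchronous case, and their delay tolerance was examined for small numbers of relays.

Full diversity, however, only says that the determinants of the shifted codewords are nonzero. It does not prevent them from tending to zero. It is natural to ask for a full-rate code of minimum length that has the NVD property under every delay profile. For two relays such a code exists, as we recall in Section \ref{sec:previous}. To our knowledge the question has been open for every $n\geq 3$.

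In this paper we answer it in the negative for all $n\geq 3$. The result covers all full-rate lattices in $M_n(\C)$, with no assumption on how they are constructed. In particular, it applies to every left and right linear transformation of a perfect code.

The obstruction is of the same nature as the Oppenheim conjecture, proved by Margulis \cite{Margulis}. When all relays but one are synchronous, the determinant of the shifted codeword is invariant under $\SL_{n-1}(\C)$. We show that the synchronous NVD property forces the orbit of the lattice under this group to be dense in a much larger orbit, which contains lattices with rank deficient shifted codewords. Reducing such a question to the description of intermediate algebraic groups, by the theorems of Ratner \cite{Ratner} and Shah \cite{Shah}, is an established method in number theory; see for instance \cite{BP,Gorodnik}.

Finally we ask what is actually lost. The DMT of asynchronous relaying has been studied for long codes \cite{Wei}. We prove that, with one receive antenna, a single lattice code of minimum length achieves at least the optimal synchronous DMT under every delay profile. For $n\geq 3$ it does so although its asynchronous minimum determinant vanishes.

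\subsection*{Organization of the paper}
Section \ref{sec:prelim} introduces the channel model and lattice coding schemes. Section \ref{sec:previous} describes the effect of delays on the determinant and reviews the case of two relays. Section \ref{sec:main} proves that the NVD property fails for three or more relays, and states a conjecture for longer codes. Section \ref{sec:dmt} establishes the DMT result. The proofs of two auxiliary lemmas are in the Appendix.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Asynchronous channel model}
There are $n$ single antenna relays. A codeword is a matrix $X\in M_n(\C)$, and relay $i$ sends its $i$-th row $x_i$. The length $n$ is the smallest one that allows full diversity.

\begin{definition}
A \emph{delay profile} is a vector $\delta=(\delta_1,\ldots,\delta_n)$ of non-negative integers. Let $\delta_{\max}=\max_i\delta_i$. The \emph{shifted codeword} $X^{\delta}$ is the $n\times(n+\delta_{\max})$ matrix whose $i$-th row consists of $\delta_i$ zeros, then $x_i$, then $\delta_{\max}-\delta_i$ zeros. We set
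$$D_{\delta}(X)=\det\left(X^{\delta}(X^{\delta})^{\dagger}\right).$$
\end{definition}

For the synchronous profile we have $D_0(X)=\abs{\det X}^2$. A destination with $m$ antennas receives
\begin{equation}\label{channel}
Y=\sqrt{\frac{\rho}{n}}\,HX^{\delta}+W,
\end{equation}
where $H\in M_{m\times n}(\C)$ and $W$ have independent $\mathcal{N}_{\C}(0,1)$ entries and $\rho$ is the signal-to-noise ratio. The destination knows $H$ and $\delta$ and uses maximum likelihood decoding. The relays know neither.

\subsection{Lattices and coding schemes}
A \emph{full-rate lattice} is the $\Z$-span $\La$ of a basis of $M_n(\C)$ as a real vector space. It has dimension $2n^2$.

\begin{definition}
The lattice $\La$ is \emph{delay tolerant} if $D_{\delta}(X)>0$ for all $\delta$ and all nonzero $X\in\La$. It has the \emph{NVD property at $\delta$} if
$$\inf_{X\in\La\setminus\{0\}}D_{\delta}(X)>0.$$
An \emph{NVD lattice} is one that has this property at $\delta=0$.
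\end{definition}

Full-rate NVD lattices exist for every $n$. One may take an order in a division algebra of index $n$ with center $\Q(i)$ \cite{EKPKL}.

Let $\norm{\cdot}$ be the Frobenius norm, and let $\La(M)$ be the set of nonzero $X\in\La$ with $\norm{X}\leq M$. For a multiplexing gain $r>0$ we use the coding scheme
\begin{equation}\label{scheme}
\mathcal{C}(\rho)=M^{-1}\La(M),\qquad M=\rho^{\frac{r}{2n}}.
\end{equation}
Its codewords have norm at most $1$, and their number is of order $M^{2n^2}=\rho^{rn}$. The rate is thus measured against the $n$ slots in which each relay transmits. The scheme has diversity gain at least $d$ if its error probability satisfies $P_e(\rho)\leq\rho^{-d+o(1)}$.

\section{Delay profiles and the case of two relays}\label{sec:previous}

We first separate the profiles that can do harm from those that cannot.

\begin{definition}
A profile $\delta$ is \emph{overlapping} if $0<\delta_j-\delta_i<n$ for some $i$ and $j$.
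\end{definition}

\begin{lemma}\label{lem:profiles}
Let $\delta$ be a delay profile.
\begin{enumerate}
\item If $\delta$ is not overlapping, then $D_{\delta}(X)\geq\abs{\det X}^2$ for all $X$.
\item If $\delta$ is overlapping, then for every $a\in\C\setminus\{0\}$ there is a matrix $Y$ with $\det Y=a$ and $D_{\delta}(Y)=0$.
\item If $\delta_1=\cdots=\delta_k$, then $D_{\delta}(\diag(A,I_{n-k})X)=D_{\delta}(X)$ for all $A\in\SL_k(\C)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
If $\delta$ is not overlapping, rows with different delays occupy disjoint columns. After grouping the rows by delay, $X^{\delta}(X^{\delta})^{\dagger}$ is the block diagonal part of $XX^{\dagger}$. The first claim is then Fischer's inequality \cite{HJ}.

For the second, let $\tau=\delta_j-\delta_i\in\{1,\ldots,n-1\}$. Take a permutation matrix whose $j$-th row is the unit vector $e_1$ and whose $i$-th row is $e_{1+\tau}$. These two rows coincide after shifting. Scaling one row gives determinant $a$.

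The third claim holds because multiplication by $\diag(A,I_{n-k})$ commutes with the shift.
\end{IEEEproof}

\begin{exam}
The Golden code contains invertible codewords with zero diagonal. Under the profile $(0,1)$ both nonzero entries fall in the same column, so this code is not delay tolerant.
\end{exam}

For two relays the defect can be repaired by letting the four entries be conjugates of one algebraic integer. The following code is essentially the $2\times2$ code of \cite{SRDB}, and we include the short verification.

\begin{proposition}\label{prop:two}
There is a full-rate lattice in $M_2(\C)$ with the NVD property at every delay profile.
\end{proposition}
\begin{IEEEproof}
The field $K=\Q(i,\sqrt5,\sqrt{i})$ has degree four over $\Q(i)$. Let $\sigma$ change the sign of $\sqrt5$ and let $\tau$ change the sign of $\sqrt{i}$. For $z=z_0+z_1\sqrt5+z_2\sqrt{i}+z_3\sqrt5\sqrt{i}$ with $z_j\in\Z[i]$, put
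$$X=\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}z&\sigma(z)\\ \tau(z)&-\sigma\tau(z)\end{pmatrix}.$$
These matrices form a full-rate lattice, and
$$\det X=-2\left((z_0^2-5z_1^2)-i(z_2^2-5z_3^2)\right).$$
Since $i$ is not a norm from $\Q(i,\sqrt5)$ to $\Q(i)$ \cite{BRV}, we have $\abs{\det X}\geq2$ for $z\neq0$. Lemma \ref{lem:profiles} then covers the profiles that are not overlapping.

If $\abs{\delta_1-\delta_2}=1$, then $ac$ and $bd$ are, up to sign, maximal minors of $X^{\delta}$. The Cauchy--Binet formula gives
$$D_{\delta}(X)\geq\abs{ac}^2+\abs{bd}^2\geq2\abs{abcd}=2\abs{N_{K/\Q(i)}(z)}\geq2.$$
\end{IEEEproof}

Note that the profile $(0,1)$ is overlapping. The zeros of $D_{\delta}$ given by Lemma \ref{lem:profiles} therefore do not, by themselves, exclude the NVD property.

\section{Failure of the NVD property for three or more relays}\label{sec:main}

We can now state our main result.

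\begin{thm}\label{thm:main}
Let $n\geq3$ and let $\La\subset M_n(\C)$ be a full-rate NVD lattice. Let $\delta$ be a profile in which more than $n/2$ relays have the same delay. Then $\La$ has the NVD property at $\delta$ if and only if $\delta$ is not overlapping.
\end{thm}

The profile $(0,\ldots,0,1)$ satisfies the hypothesis and is overlapping. Together with Proposition \ref{prop:two} and the trivial case $n=1$, this gives the following.

\begin{corollary}\label{cor:main}
A full-rate lattice in $M_n(\C)$ with the NVD property at every delay profile exists if and only if $n\leq2$.
\end{corollary}

\subsection{Orbit closures}
For the rest of this section, $n\geq3$ and $\La$ is a full-rate NVD lattice. We regard $V=M_n(\C)$ as a real vector space with the rational structure $\Q\La$. Subspaces, algebraic subgroups of $\SL(V)$ and Lie algebras are called \emph{rational} when they are defined over $\Q$ for this structure. Let $\Gamma$ be the stabilizer of $\La$ in $\SL(V)$.

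We will often use that a nonzero rational subspace of $V$ contains a nonzero element of $\La$, hence an invertible matrix.

The following statement combines Ratner's orbit closure theorem \cite{Ratner} with \cite[Proposition 3.2]{Shah}.

\begin{thm}[Ratner, Shah]\label{thm:ratner}
Let $F$ be a connected Lie subgroup of $\SL(V)$ generated by unipotent one-parameter subgroups. Let $\bM$ be the smallest rational algebraic subgroup of $\SL(V)$ whose real points contain $F$. Then the radical of $\bM$ is unipotent, and the closure of $F\Gamma$ in $\SL(V)$ is $\bM(\R)^{\circ}\,\Gamma$.
\end{thm}

Here $\bM(\R)^{\circ}$ is the identity component of the group of real points. We call $\bM$ the \emph{envelope} of $F$. It is connected, by minimality.

\begin{corollary}\label{cor:transfer}
Let $\varphi:V\to\R$ be continuous and $F$-invariant, with $\varphi\geq c$ on $\La\setminus\{0\}$. Then $\varphi(sX)\geq c$ for all $s\in\bM(\R)^{\circ}$ and all nonzero $X\in\La$.
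\end{corollary}
\begin{IEEEproof}
Write $s=\lim_j f_j\gamma_j$ with $f_j\in F$ and $\gamma_j\in\Gamma$. Then $\varphi(sX)=\lim_j\varphi(\gamma_jX)\geq c$.
\end{IEEEproof}

Let $G$ and $G'$ be the groups of left and right multiplications by $\SL_n(\C)$. Let $\fr g$ and $\fr g'$ be their real Lie algebras, and put $\fr f=\fr g\oplus\fr g'$.

\subsection{Consequences of the synchronous NVD property}

\begin{lemma}\label{lem:twosided}
The envelope of $GG'$ has real Lie algebra $\fr f$. In particular $\fr f$ is rational.
\end{lemma}
\begin{IEEEproof}
Let $\bM$ be the envelope and $\fr m$ its real Lie algebra. Under conjugation by $GG'$ we have
$$\End_{\R}(V)=\C\,\mathrm{Id}\oplus\fr g\oplus\fr g'\oplus\fr p\oplus\fr q.$$
Here $\fr p$ is spanned by the maps $X\mapsto AXB$ with $A,B\in\fr{sl}_n(\C)$, and $\fr q$ by the antilinear maps $X\mapsto A\overline{X}B$ with $A,B\in M_n(\C)$.

Both $\fr p$ and $\fr q$ are irreducible complex representations, and neither is isomorphic to its complex conjugate. For $\fr p$ this holds because it is holomorphic and nontrivial. For $\fr q$, the holomorphic factor of the complexification of $\fr g$ acts through the standard representation on $\fr q$ and through its dual on the conjugate. These differ since $n\geq3$. So $\fr p$ and $\fr q$ are irreducible over $\R$.

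Their real dimensions $2(n^2-1)^2$ and $2n^4$ differ from each other and from those of the remaining irreducible summands. Therefore the invariant subspace $\fr m$ either contains one of them or lies in $\C\,\mathrm{Id}\oplus\fr f$.

Suppose that it contains one of them, and let $E_{12}$ be the matrix unit. Then $\fr m$ contains the maps
$$\nu_t(X)=t\,x_{21}E_{12}\quad(t\in\C),\qquad\text{or the maps}\qquad\nu_t(X)=t\,\overline{x_{21}}\,E_{12}\quad(t\in\C).$$
In both cases $\nu_t^2=0$, so $\mathrm{Id}+\nu_t\in\bM(\R)^{\circ}$. Take a nonzero $X\in\La$, put $a=-\det X$, and let
$$Y=\diag\left(\begin{pmatrix}0&a\\1&0\end{pmatrix},I_{n-2}\right).$$
Then $\det Y=\det X\neq0$, so $Y=gX$ for some $g\in G$. The first row of $(\mathrm{Id}+\nu_{-a})gX$ is zero. This contradicts Corollary \ref{cor:transfer} applied to $\varphi=\abs{\det}$.

Hence $\fr m\subset\C\,\mathrm{Id}\oplus\fr f$. The derived group of $\bM$ is rational and contains the perfect group $GG'$, so it equals $\bM$. It follows that $\fr m=[\fr m,\fr m]=\fr f$.
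\end{IEEEproof}

\begin{lemma}\label{lem:nilpotent}
No nonzero nilpotent element of $\fr f$ maps $\Q\La$ into itself.
\end{lemma}
\begin{IEEEproof}
Let $\nu(X)=AX-XB$ be such an element, with $A$ and $B$ traceless. The eigenvalues of $\nu$ are the differences of those of $A$ and $B$, so $A$ and $B$ are nilpotent. Let $a,b\geq0$ be maximal with $A^a\neq0$ and $B^b\neq0$. Then $a+b\geq1$ and
$$\nu^{a+b}(X)=(-1)^b\binom{a+b}{a}A^aXB^b.$$
The image of $\nu^{a+b}$ is thus a nonzero rational subspace that consists of singular matrices, which is impossible.
\end{IEEEproof}

\subsection{The orbit of the synchronous majority}
Fix $k$ with $n/2<k\leq n$. Let $H_k\subset G$ consist of the left multiplications by $\diag(A,I_{n-k})$ with $A\in\SL_k(\C)$, and let $\fr h$ be its Lie algebra. We identify $\fr g$ with $\fr{sl}_n(\C)$. We need a fact about the subalgebras containing $\fr h$, which is proved in Appendix \ref{app:subalgebra}.

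\begin{lemma}\label{lem:subalgebra}
Let $\fr s\subset\fr{sl}_n(\C)$ be a complex semisimple subalgebra containing $\fr h$, and suppose that no proper ideal of $\fr s$ contains $\fr h$. Then $\C^n=U\oplus U_0$, where $\dim U\geq k$, $\fr s$ acts trivially on $U_0$, and $\fr s=\fr{sl}(U)$.
\end{lemma}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:envelope}
The real points of the envelope of $H_k$ contain $G$.
\end{proposition}
\begin{IEEEproof}
Let $\bM$ be this envelope and $\fr m$ its real Lie algebra. By Lemma \ref{lem:twosided}, $\fr m\subset\fr f$. The radical of $\bM$ is unipotent and rational, so its Lie algebra is spanned by nilpotent maps preserving $\Q\La$. It is zero by Lemma \ref{lem:nilpotent}. Thus $\fr m$ is semisimple.

Let $\fr s$ be the ideal of $\fr m$ generated by $\fr h$. It is semisimple, and it lies in $\fr g$ because $\fr g$ is an ideal of $\fr f$. It is a complex subspace of $\fr g$, because $\fr h$ is one and $\fr f$ acts $\C$-linearly on $\fr g$. Every ideal of $\fr s$ is an ideal of $\fr m$, so Lemma \ref{lem:subalgebra} applies. We obtain $\fr s=\fr{sl}(U)$ with $w=\dim U>n/2$. If $w=n$, then $\fr g\subset\fr m$ and we are done. We now assume that $w<n$ and derive a contradiction.

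After complexification, $\fr f_{\C}=\fr a_1\oplus\fr a_2\oplus\fr a_3\oplus\fr a_4$ with each $\fr a_i\cong\fr{sl}_n(\C)$, and
$$V_{\C}=(U_1\otimes U_2)\oplus(U_3\otimes U_4).$$
Here $U_i$ is an $n$-dimensional irreducible module through which $\fr a_i$ acts, and $\fr g_{\C}=\fr a_1\oplus\fr a_3$. Correspondingly $\fr s_{\C}=\fr s_1\oplus\fr s_3$, where $\fr s_i\subset\fr a_i$ are simple ideals of $\fr m_{\C}$ exchanged by complex conjugation.

The group $\Aut(\C)$ of field automorphisms acts semilinearly on $V_{\C}=\Q\La\otimes_{\Q}\C$. It preserves $\fr f_{\C}$ and $\fr m_{\C}$, since both are rational. Hence it permutes the $\fr a_i$, and it permutes the simple ideals of $\fr m_{\C}$. Every conjugate of $\fr s_1$ is therefore a simple ideal of $\fr m_{\C}$ contained in some $\fr a_i$. Under this conjugate, $U_i$ is the sum of an irreducible module of dimension $w$ and a trivial module of dimension $n-w$.

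Each $\fr a_i$ contains at most one conjugate. Indeed, two distinct ones would commute. The second would preserve both summands of $U_i$ belonging to the first. By Schur's lemma it would act on the irreducible summand by scalars, hence trivially. Its own nontrivial summand, of dimension $w$, would then lie in a space of dimension $n-w<w$.

Let $\fr t$ be the sum of all conjugates of $\fr s_1$. Since $w<n$, the preceding paragraph gives nonzero vectors $u_1\in U_1$ and $u_2\in U_2$ annihilated by $\fr t\cap\fr a_1$ and $\fr t\cap\fr a_2$ respectively. So $\fr t$ annihilates $u_1\otimes u_2$. The subspace of $V_{\C}$ annihilated by $\fr t$ is thus nonzero. It is stable under $\Aut(\C)$, hence rational, and so it contains a nonzero $X\in\La$.

But $\fr h\subset\fr s_{\C}\subset\fr t$, so $\fr hX=0$. Since $k\geq2$, the first $k$ rows of $X$ vanish. This contradicts the NVD property.
\end{IEEEproof}

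\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
If $\delta$ is not overlapping, the claim follows from the first part of Lemma \ref{lem:profiles}.

Let $\delta$ be overlapping, and suppose that $D_{\delta}\geq c>0$ on $\La\setminus\{0\}$. After renumbering the relays we may assume that $\delta_1=\cdots=\delta_k$ with $k>n/2$. By the third part of Lemma \ref{lem:profiles}, $D_{\delta}$ is $H_k$-invariant. Corollary \ref{cor:transfer} and Proposition \ref{prop:envelope} give
$$D_{\delta}(gX)\geq c\qquad\text{for all }g\in\SL_n(\C)\text{ and all nonzero }X\in\La.$$
Fix such an $X$. The second part of Lemma \ref{lem:profiles} provides $Y$ with $\det Y=\det X$ and $D_{\delta}(Y)=0$. Taking $g=YX^{-1}$ gives a contradiction.
\end{IEEEproof}

\begin{rem}
For $n=2$ and $\delta=(0,1)$ no two relays are synchronous, and the group used in the proof is trivial. This is the room that Proposition \ref{prop:two} exploits. For $n\geq3$, Theorem \ref{thm:main} says that the asynchronous minimum determinant of $\La(M)$ tends to zero with $M$. It gives no rate, because Theorem \ref{thm:ratner} is not effective.
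\end{rem}

Our argument uses square codewords. We expect the same conclusion for longer codes, but we have not proved it. The definitions extend to $n\times T$ matrices without change.

\begin{conjecture}
For $n\geq3$ and $T>n$, no $2nT$-dimensional lattice in $M_{n\times T}(\C)$ has the NVD property at every delay profile.
\end{conjecture}

\section{The DMT with a single receive antenna}\label{sec:dmt}

In this section $m=1$. The optimal DMT of the synchronous channel is then $n(1-r)$ \cite{ZT}, so no scheme can guarantee more for all profiles. We show that this guarantee is attained with minimum length. As in \cite{EKJ}, we modify a division algebra code at random. The new point is the bound at positive multiplexing gains.

\begin{thm}\label{thm:dmt}
Let $n\geq1$ and let $\La_0\subset M_n(\C)$ be a full-rate NVD lattice. For almost every $P\in\GL_n(\C)$, the lattice $\La=P\La_0$ is a delay-tolerant NVD lattice. Moreover, for every profile $\delta$ and every $r\in(0,1]$, the scheme \eqref{scheme} has diversity gain at least $n(1-r)$ on the channel \eqref{channel} with $m=1$.
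\end{thm}

The NVD property enters through the following estimate, which is proved in Appendix \ref{app:count}.

\begin{lemma}\label{lem:count}
There is a constant $C$, depending only on $\La_0$, such that for every row vector $g\neq0$ and all $M,s>0$,
$$\sum_{X\in\La_0(M)}e^{-s\norm{gX}^2}\leq CM^{2n^2}\min\left\{1,\left(sM^2\norm{g}^2\right)^{-n}\right\}.$$
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm:dmt}]
Clearly $P\La_0$ is an NVD lattice. There are countably many profiles, so it is enough to treat a fixed $\delta$.

Order the relays by increasing delay. Then the numbers $\delta_i+i$ are distinct, and $D_{\delta}(I_n)=1$. For nonzero $X\in\La_0$, the real polynomial $P\mapsto D_{\delta}(PX)$ is therefore nonzero at $P=X^{-1}$. It vanishes only on a null set. As $\La_0$ is countable, delay tolerance follows.

To bound the error probability, write $h$ for the channel vector and define
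$$S(P;M,\theta)=\sum_{X\in\La_0(M)}\E_h\,e^{-\theta\norm{h(PX)^{\delta}}^2}.$$
This quantity is nondecreasing in $M$ and nonincreasing in $\theta$. With $M=\rho^{\frac{r}{2n}}$, the union bound and the Chernoff bound give
\begin{equation}\label{union}
P_e(\rho)\leq S\left(P;\,2\norm{P^{-1}}M,\;\frac{\rho}{4nM^2}\right).
\end{equation}

We now average over a matrix $P$ with independent $\mathcal{N}_{\C}(0,1)$ entries and rows $p_1,\ldots,p_n$. Let $J_i$ be the $n\times(n+\delta_{\max})$ matrix that shifts a row by $\delta_i$ places, so that $J_iJ_i^{\dagger}=I_n$. For fixed $h$, the row
$$h(PX)^{\delta}=\sum_{i=1}^nh_i\,p_iXJ_i$$
is Gaussian with covariance $\Sigma=\sum_i\abs{h_i}^2J_i^{\dagger}X^{\dagger}XJ_i$. Keeping only a term with $\abs{h_i}^2\geq\norm{h}^2/n$, we obtain
$$\E_P\,e^{-\theta\norm{h(PX)^{\delta}}^2}=\det(I+\theta\Sigma)^{-1}\leq\det\left(I+\frac{\theta\norm{h}^2}{n}X^{\dagger}X\right)^{-1}=\E_g\,e^{-\frac{\theta}{n}\norm{h}^2\norm{gX}^2},$$
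where $g$ is an independent standard complex Gaussian row of length $n$. Put $\lambda=\theta M^2$. By Lemma \ref{lem:count},
$$\E_P\,S(P;M,\theta)\leq C_1M^{2n^2}\,\E\min\left\{1,(\lambda\alpha\beta)^{-n}\right\},$$
where $\alpha=\norm{h}^2$ and $\beta=\norm{g}^2$ are independent with density $t^{n-1}e^{-t}/(n-1)!$.

For $\mu\geq1$, splitting the integral at $\alpha=1/\mu$ gives
$$\E\min\{1,(\mu\alpha)^{-n}\}\leq\mu^{-n}(2+\log\mu).$$
We apply this with $\mu=\lambda\beta$ when $\beta\geq1/\lambda$. The event $\beta<1/\lambda$ has probability at most $\lambda^{-n}$. Integrating over $\beta$ yields, for $\lambda\geq2$,
\begin{equation}\label{average}
\E_P\,S(P;M,\theta)\leq C_2M^{2n^2}\lambda^{-n}(\log\lambda)^2.
\end{equation}

It remains to pass from the average to a single $P$. By \eqref{average}, the series
$$\sum_{a,b\geq1}\frac{S(P;2^a,2^{b-2a})}{a^2\,b^4\,2^{2n^2a-nb}}$$
has finite expectation. So for almost every $P$ its terms are bounded by some constant $C(P)$.

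Fix such a $P$, and let $M'$ and $\theta$ be the last two arguments of $S$ in \eqref{union}. For large $\rho$ we can choose integers $a,b\geq1$ with
$$2^{a-1}<M'\leq2^a,\qquad 2^{b-2a}\leq\theta<2^{b+1-2a}.$$
Then $2^a$ is of order $\rho^{\frac{r}{2n}}$, and $2^b$ is of order $\theta M'^2$, that is, of order $\rho$. By monotonicity,
$$P_e(\rho)\leq C(P)\,a^2b^4\,2^{2n^2a-nb}=O\left(\rho^{-n(1-r)}(\log\rho)^6\right).$$
The exceptional set of matrices $P$ does not depend on $r$, and the proof is complete.
\end{IEEEproof}

\begin{rem}
For $n\geq3$ the lattices of Theorem \ref{thm:dmt} fall under Theorem \ref{thm:main}. Their determinants under the profile $(0,\ldots,0,1)$ are all positive, but come arbitrarily close to zero. We do not know whether a lattice code of minimum length can keep the synchronous DMT under all profiles when $n\geq3$ and $m\geq2$.
\end{rem}

\appendices

\section{Proof of Lemma \ref{lem:subalgebra}}\label{app:subalgebra}
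Decompose $\C^n$ into irreducible $\fr s$-modules. If $\fr h$ acts trivially on a summand, then so does $\fr s$, because the kernel of the action is an ideal containing $\fr h$. As an $\fr h$-module, $\C^n$ has exactly one nontrivial irreducible summand, namely $\C^k$. Hence exactly one $\fr s$-summand $U$ is nontrivial, and $\fr s\subset\fr{sl}(U)$. Write $U=\C^k\oplus U'$, where $\fr h$ acts trivially on $U'$. If $U'=0$ we are done, so let $U'\neq0$.

If $k=2$, then $n=\dim U=3$. A semisimple algebra with a faithful irreducible module of dimension three is isomorphic to $\fr{sl}_2$ or $\fr{sl}_3$. Since $\fr h$ acts reducibly on $U$, the algebra $\fr s$ is strictly larger than $\fr h$. So $\fr s=\fr{sl}(U)$.

If $k\geq3$, the isotypic components of $\fr{gl}(U)$ under $\fr h$ are
$$\fr h,\qquad\Hom(\C^k,U'),\qquad\Hom(U',\C^k),\qquad\fr z=\C\,\mathrm{Id}_{\C^k}\oplus\fr{gl}(U').$$
Consequently there are subspaces $B,B'\subset U'$ such that
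$$\fr s=\fr h\oplus\Hom(\C^k,B)\oplus\Hom(U'/B',\C^k)\oplus(\fr s\cap\fr z).$$
Taking brackets with the two middle summands shows that $\fr s\cap\fr z$ preserves $B$ and $B'$. Therefore $\C^k\oplus B$ and $B'$ are $\fr s$-submodules of $U$. Irreducibility gives $B=U'$ and $B'=0$. So $\fr s$ contains both off-diagonal blocks, and these generate $\fr{sl}(U)$. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:count}}\label{app:count}
Let $c>0$ be such that $\abs{\det X}\geq c$ on $\La_0\setminus\{0\}$, and put $\mu=\sqrt{n}\,c^{1/n}$. If $\abs{\det A}=1$, the arithmetic-geometric mean inequality shows that every nonzero element of $A\La_0$ has norm at least $\mu$.

Let $u=g/\norm{g}$, and let $N(t)$ be the number of $X\in\La_0(M)$ with $\norm{uX}\leq t$. We claim that
\begin{equation}\label{box}
N(t)\leq C_0\,t^{2n}M^{2n(n-1)}\qquad\text{for all }t>0.
\end{equation}
Since $N(t)=N(M)$ for $t\geq M$, we may assume that $t\leq M$. Let $Q$ be a unitary matrix with first row $u$, and set
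$$\ell=(tM^{n-1})^{1/n},\qquad A=\ell\,\diag(t^{-1},M^{-1},\ldots,M^{-1})\,Q.$$
Then $\abs{\det A}=1$, and $\norm{AX}\leq\sqrt2\,\ell$ for every $X$ counted by $N(t)$. If $\sqrt2\,\ell<\mu$, there is no such $X$. Otherwise the open balls of radius $\mu/2$ around the points $AX$ are disjoint, and comparing volumes gives
$$N(t)\leq\left(1+\frac{2\sqrt2\,\ell}{\mu}\right)^{2n^2}\leq\left(\frac{3\sqrt2\,\ell}{\mu}\right)^{2n^2}.$$
This proves \eqref{box}.

The case $t=M$ bounds the sum in the lemma by $C_0M^{2n^2}$. With $s'=s\norm{g}^2$, we also have
$$\sum_{X\in\La_0(M)}e^{-s'\norm{uX}^2}=\int_0^{\infty}N(t)\,2s't\,e^{-s't^2}\,dt\leq C_0\,n!\,M^{2n^2}(s'M^2)^{-n}.$$
The lemma follows with $C=C_0\,n!$. \hfill\IEEEQED

\begin{thebibliography}{99}
\footnotesize

\bibitem{TSC} V. Tarokh, N. Seshadri, and A. R. Calderbank, ``Space-time codes for high data rate wireless communication: performance criterion and code construction,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 2, 1998.

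\bibitem{BRV} J.-C. Belfiore, G. Rekaya, and E. Viterbo, ``The Golden code: a $2\times2$ full-rate space-time code with nonvanishing determinants,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 4, 2005.

\bibitem{ORBV} F. Oggier, G. Rekaya, J.-C. Belfiore, and E. Viterbo, ``Perfect space-time block codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 9, 2006.

\bibitem{EKPKL} P. Elia, K. R. Kumar, S. A. Pawar, P. V. Kumar, and H.-F. Lu, ``Explicit space-time codes achieving the diversity-multiplexing gain tradeoff,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 9, 2006.

\bibitem{ZT} L. Zheng and D. N. C. Tse, ``Diversity and multiplexing: a fundamental tradeoff in multiple-antenna channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 5, 2003.

\bibitem{LW} J. N. Laneman and G. W. Wornell, ``Distributed space-time-coded protocols for exploiting cooperative diversity in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 10, 2003.

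\bibitem{LX} Y. Li and X.-G. Xia, ``A family of distributed space-time trellis codes with asynchronous cooperative diversity,'' \emph{IEEE Trans. Commun.}, vol. 55, no. 4, 2007.

\bibitem{DH} M. O. Damen and A. R. Hammons, Jr., ``Delay-tolerant distributed-TAST codes for cooperative diversity,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 10, 2007.

\bibitem{TD} M. Torbatian and M. O. Damen, ``On the design of delay-tolerant distributed space-time codes with minimum length,'' \emph{IEEE Trans. Wireless Commun.}, vol. 8, no. 2, 2009.

\bibitem{EKJ} P. Elia, S. Kittipiyakul, and T. Javidi, ``Cooperative diversity schemes for asynchronous wireless networks,'' \emph{Wireless Personal Commun.}, vol. 43, 2007.

\bibitem{SRDB} M. Sarkiss, G. Rekaya-Ben Othman, M. O. Damen, and J.-C. Belfiore, ``Construction of new delay-tolerant space-time codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 6, 2011.

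\bibitem{Margulis} G. A. Margulis, ``Formes quadratiques ind\'efinies et flots unipotents sur les espaces homog\`enes,'' \emph{C. R. Acad. Sci. Paris S\'er. I}, vol. 304, 1987.

\bibitem{Ratner} M. Ratner, ``Raghunathan's topological conjecture and distributions of unipotent flows,'' \emph{Duke Math. J.}, vol. 63, 1991.

\bibitem{Shah} N. A. Shah, ``Uniformly distributed orbits of certain flows on homogeneous spaces,'' \emph{Math. Ann.}, vol. 289, 1991.

\bibitem{BP} A. Borel and G. Prasad, ``Values of isotropic quadratic forms at $S$-integral points,'' \emph{Compositio Math.}, vol. 83, 1992.

\bibitem{Gorodnik} A. Gorodnik, ``Oppenheim conjecture for pairs consisting of a linear form and a quadratic form,'' \emph{Trans. Amer. Math. Soc.}, vol. 356, 2004.

\bibitem{Wei} S. Wei, ``Diversity-multiplexing tradeoff of asynchronous cooperative diversity in wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 11, 2007.

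\bibitem{HJ} R. A. Horn and C. R. Johnson, \emph{Matrix Analysis}, 2nd ed. Cambridge University Press, 2013.

\end{thebibliography}

\end{document}
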